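\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Isom{\operatorname{Isom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}

\begin{document}

\title[The geometric Bochi inequality]{A short proof of the geometric Bochi
inequality and Berger--Wang identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the Bochi-type inequality of Breuillard and Fujiwara
for isometries of $\delta$-hyperbolic spaces. It uses only the four-point
condition, and it yields an explicit constant and an explicit point of almost
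minimal joint displacement. We also prove their Berger--Wang identity for
hyperbolic spaces and for symmetric spaces of non-compact type, without using
the matrix theorems of Berger--Wang or Bochi.
\end{abstract}

\maketitle

\section{Introduction}

How well is the displacement of a finite set of isometries detected by the
translation lengths of its products? Breuillard and Fujiwara \cite{BF} showed
that in a hyperbolic space the products of two elements already detect it up to
a bounded error, and that in a symmetric space long products detect its
asymptotic version exactly. Our purpose is to give short proofs of these two
theorems.

We keep their notation. Let $(X,d)$ be a metric space and $S\subset\Isom(X)$ a
non-empty finite set. It need not be symmetric or contain $1$, and $S^n$ is the
set of products of exactly $n$ elements of $S$. The \emph{joint displacement at
$x$} and the \emph{joint minimal displacement} are
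$$L(S,x):=\max_{s\in S}d(x,sx),\qquad L(S):=\inf_{x\in X}L(S,x).$$
The sequence $L(S^n,x)$ is subadditive, and moving $x$ changes it by a bounded
amount. So the \emph{asymptotic joint displacement}
\begin{equation}\label{ell}
\ell(S):=\lim_{n\to\infty}\frac1nL(S^n,x)=\inf_{n\geq1}\frac1nL(S^n,x)
\end{equation}
does not depend on $x$. It also equals $\lim L(S^n)/n$, because
$n\ell(S)\leq L(S^n)\leq L(S^n,x)$. Write $\ell(g):=\ell(\{g\})$ and
$$\lambda_2(S):=\max_{a,b\in S}\Big\{\ell(a),\frac{\ell(ab)}2\Big\},\qquad
\lambda_\infty(S):=\sup_{n\geq1}\max_{g\in S^n}\frac{\ell(g)}n.$$
The definitions give
$\lambda_2(S)\leq\lambda_\infty(S)\leq\ell(S)\leq L(S)$, and the problem is to
reverse these inequalities.

\subsection{The Bochi inequality and the Berger--Wang identity}
As in \cite{BF}, a geodesic space is \emph{$\delta$-hyperbolic} if each side of
each geodesic triangle lies in the $\delta$-neighborhood of the other two. We
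use hyperbolicity only through the \emph{four-point condition}: for all
$p,q,r,s\in X$,
\begin{equation}\label{four}
d(p,q)+d(r,s)\leq\max\{d(p,r)+d(q,s),\ d(p,s)+d(q,r)\}+\eta .
\end{equation}
It holds with $\eta=4\delta$ in a geodesic $\delta$-hyperbolic space (see Remark
\ref{thin}). For spaces that are not geodesic it is the usual definition of
hyperbolicity.

\begin{theorem}[geometric Bochi inequality]\label{bochi}
Let $X$ be a geodesic space satisfying $(\ref{four})$ and $S\subset\Isom(X)$ a
finite set. Take any $x\in X$ and any $a\in S$ with $d(x,ax)=L(S,x)$. Then every
geodesic $[x,ax]$ contains a point $y$ such that
$$L(S,y)\leq\lambda_2(S)+5\eta .$$
In particular, in a geodesic $\delta$-hyperbolic space,
$$\lambda_2(S)\geq L(S)-20\delta .$$
\end{theorem}

The last inequality is \cite[Theorem 1.4]{BF}, where the absolute constant is
left unspecified. For a tree, simplicial or real, we have $\eta=0$, so
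$L(S)=\lambda_2(S)$ and the infimum is attained at $y$. The case
$\lambda_2(S)=0$ is Serre's fixed point lemma \cite{serre}.

The second result is \cite[Theorem 1.2]{BF}. As there, a symmetric space carries
the Riemannian metric defined by the Killing form.

\begin{theorem}[geometric Berger--Wang identity]\label{bw}
Let $X$ be a tree, a hyperbolic space (geodesic or not), or a symmetric space of
non-compact type. Then $\lambda_\infty(S)=\ell(S)$ for every finite set
$S\subset\Isom(X)$.
\end{theorem}

The names refer to the theorems of Berger--Wang \cite{BW} and Bochi \cite{bochi}
on the joint spectral radius of matrices. The hyperbolic case of Theorem
\ref{bw} was first proved by Oreg\'on-Reyes \cite{OR}.

\subsection{Earlier work on hyperbolic spaces}
The proof of the Bochi inequality in \cite[\S\S5--6]{BF} has four parts. It
compares $L(g)$ with $\ell(g)$, describes the sublevel sets of displacement
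functions by tree approximation, treats a pair of isometries by a case analysis
at an almost minimizing point, and passes from pairs to finite sets by a
Helly-type theorem. A related descent argument of Koubi \cite{koubi} produces a
hyperbolic element of length at most two when $L(S)$ is large. See \cite{CJY,WY}
for refinements of his lemma.

Our proof needs no minimization, convex sets or tree approximation. We bound the
displacement of the three words $a^{-1}b$, $ba$ and $a^{-1}ba$ at an arbitrary
base point. These bounds show directly that the point of $[x,ax]$ at distance
$\frac12(L(S,x)-\lambda_2(S)-3\eta)$ from $x$ works for all $b\in S$ at once.

The two lemmas behind the bounds are not new, and we prove both. Lemma
\ref{zigzag} is the classical local-to-global estimate for broken geodesics (see
\cite[Ch.~9]{CDP} and \cite{delzant}), and its case $a=b$ is
\cite[Theorem 1.1]{OR}. Lemma \ref{CH} occurs as an intermediate line in the
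proof of \cite[Theorem 1.2]{OR}, and our bound for $ba$ is
\cite[Corollary 1.3]{OR}. What we add is that repeated use of Lemma \ref{CH}
replaces the case analysis of \cite{OR} and also controls $a^{-1}ba$, and that
this is enough to locate $y$. In a tree, $y$ is the point that the proof of
Helly's theorem in \cite[\S6]{BF} would select.

\subsection{Earlier work on symmetric spaces}
In \cite[\S7]{BF} the identity is derived from Bochi's matrix inequality, applied
in a family of representations whose highest weights approximate every direction
of the Weyl chamber. Breuillard and Sert \cite{BS} obtain Berger--Wang type
results for reductive groups from the Abels--Margulis--Soifer theorem on proximal
elements \cite{AMS}. We use instead the trace in a single representation.

The conclusion of our Lemma \ref{trace} is a known consequence of \cite{AMS} (see
\cite{benoist,KP}), but the proof given here involves no proximality. Bounding
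matrices by traces is Burnside's idea. Both this and the conjugation towards
block diagonal form are used in \cite[Proposition 7.2]{BF} for the case
$\lambda_\infty(S)=0$, and in \cite{breuillard} for the joint spectral radius.
Combining several representations by a tensor product is also a familiar device.
We do not address the estimates uniform in $S$ that \cite[\S7]{BF} proves in
addition to Theorem \ref{bw}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The Bochi inequality in hyperbolic spaces}\label{hyp}

This section contains the proofs of Theorem \ref{bochi} and of the hyperbolic
case of Theorem \ref{bw}. Let $X$ be any metric space satisfying $(\ref{four})$.
Fix $x\in X$ and write $|g|:=d(x,gx)$. Thus $d(gx,hx)=|g^{-1}h|$,
$|g^{-1}|=|g|$ and $\ell(g^{-1})=\ell(g)$.

\subsection{Displacement of short words}
Both theorems follow from the next estimate.

\begin{proposition}[three words]\label{words}
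Set $D:=L(S,x)$ and $\mu:=\lambda_2(S)+3\eta$. For all $a,b\in S$,
$$|a^{-1}b|\leq D+\mu,\qquad |ba|\leq D+\mu,\qquad |a^{-1}ba|\leq D+2\mu .$$
\end{proposition}

We need two lemmas.

\begin{lemma}[broken geodesics]\label{zigzag}
For all $a,b\in\Isom(X)$,
$$\min\{|ab|,|ba|\}\leq\max\{|a|,|b|\}+\tfrac12\ell(ab)+\eta .$$
\end{lemma}

\begin{proof}
Let $c:=\min\{|ab|,|ba|\}-\max\{|a|,|b|\}-\eta$. We may assume that $c>0$. Let
$x_0,x_1,x_2,\dots$ be the sequence $x,ax,abx,abax,\dots$ and put
$u_n:=d(x,x_n)$. Consecutive points are at distance $|a|$ or $|b|$, and points
two steps apart are at distance $|ab|$ or $|ba|$. So $(\ref{four})$ for
$(x,x_n,x_{n-1},x_{n+1})$ gives
$$u_n+c\leq\max\{u_{n-1},u_{n+1}\}\qquad(n\geq1).$$
Since $u_0\leq u_1$, induction shows that $u_{n+1}\geq u_n+c$ for all $n\geq1$.
Hence $\ell(ab)=\lim u_{2n}/n\geq2c$.
\end{proof}

The second lemma lets us trade an isometry for its inverse. It is a metric form
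of the identity $gh=\tr(g)h-g^{-1}h$ in $\SL_2$.

\begin{lemma}[Cayley--Hamilton inequality]\label{CH}
For all $g,h\in\Isom(X)$,
$$|gh|\leq\max\{|g^{-1}h|,\ |h|+\ell(g)+\eta\}+\eta .$$
\end{lemma}

\begin{proof}
By $(\ref{four})$ for $(g^{-1}x,hx,x,gx)$,
$$|gh|+|g|\leq\max\{|g|+|g^{-1}h|,\ |g^2|+|h|\}+\eta ,$$
and $|g^2|\leq|g|+\ell(g)+\eta$ by Lemma \ref{zigzag} with $a=b=g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{words}]
Write $\lambda:=\lambda_2(S)$. Lemma \ref{CH} with $(g,h)=(a^{-1},b)$ gives
$$|a^{-1}b|\leq\max\{|ab|,\ D+\lambda+\eta\}+\eta .$$
Since $|a^{-1}b|=|b^{-1}a|$, the same holds with $|ba|$ in place of $|ab|$. By
Lemma \ref{zigzag} one of these two numbers is at most $D+\lambda+\eta$, so
$|a^{-1}b|\leq D+\lambda+2\eta$. Now take $(g,h)=(b,a)$, $(ab,a)$ and
$(a^{-1},ba)$ in turn in Lemma \ref{CH}:
\begin{align*}
|ba|&\leq\max\{|b^{-1}a|,\ D+\lambda+\eta\}+\eta\leq D+\lambda+3\eta,\\
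|aba|&\leq\max\{|b|,\ D+2\lambda+\eta\}+\eta\leq D+2\lambda+2\eta,\\
|a^{-1}ba|&\leq\max\{|aba|,\ |ba|+\lambda+\eta\}+\eta\leq D+2\lambda+5\eta .
\qedhere
\end{align*}
\end{proof}

\subsection{A point of almost minimal displacement}

\begin{proof}[Proof of Theorem \ref{bochi}]
Here $|a|=D$. If $D\leq\mu$, take $y=x$. Otherwise let $y\in[x,ax]$ be the point
at distance $t:=\frac12(D-\mu)$ from $x$ and $t':=\frac12(D+\mu)$ from $ax$. For
every $z\in X$, inequality $(\ref{four})$ for $(z,y,x,ax)$ reads
$$d(z,y)\leq\max\{d(z,x)-t,\ d(z,ax)-t'\}+\eta .$$
Let $b\in S$. The same inequality holds with $(by,bx,bax)$ in place of
$(y,x,ax)$. Use the first version with $z=by$, and then the second with $z=x$ and
$z=ax$. As $t+t'=D$, we obtain
$$d(y,by)\leq\max\{|b|-2t,\ |ba|-D,\ |a^{-1}b|-D,\ |a^{-1}ba|-2t'\}+2\eta .$$
Each of the four terms is at most $\mu$: the first because $|b|\leq D$, the
others by Proposition \ref{words}. Hence
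$L(S,y)\leq\mu+2\eta=\lambda_2(S)+5\eta$.
\end{proof}

\begin{remark}[thin triangles]\label{thin}
For completeness, here is the standard proof of $(\ref{four})$ with
$\eta=4\delta$ in a geodesic $\delta$-hyperbolic space. Since $[p,q]$ is
connected, some $u\in[p,q]$ is within $\delta$ of both $[p,r]$ and $[q,r]$. After
exchanging $p$ and $q$ if necessary, $u$ is also within $\delta$ of $[q,s]$. Then
\begin{align*}
d(p,q)+d(r,s)&\leq\big(d(p,u)+d(u,r)\big)+\big(d(q,u)+d(u,s)\big)\\
&\leq d(p,r)+d(q,s)+4\delta .
\end{align*}
\end{remark}

\begin{proof}[Proof of Theorem \ref{bw} for trees and hyperbolic spaces]
We conclude as in \cite{bochi,OR}. Proposition \ref{words} does not require
geodesics. Apply its middle inequality to $S^n$, and note that
$\lambda_2(S^n)\leq n\lambda_\infty(S)$. This gives
$$L(S^{2n},x)\leq L(S^n,x)+n\lambda_\infty(S)+3\eta .$$
Divide by $n$ and let $n\to\infty$ to get
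$2\ell(S)\leq\ell(S)+\lambda_\infty(S)$.
\end{proof}

\section{The Berger--Wang identity in symmetric spaces}\label{sym}

Here we finish the proof of Theorem \ref{bw}. Apart from linear algebra and the
basic description of symmetric spaces (see \cite[II.10]{BH}), we use one
classical fact, Chevalley's theorem \cite[p.~88]{chevalley}: \emph{over a field
of characteristic zero, the tensor product of two finite-dimensional completely
reducible representations of any group is completely reducible.}

For $g\in\GL_m(\R)$, let $\kappa(g)$ and $j(g)$ be the vectors in $\R^m$ listing,
in non-increasing order, the logarithms of the singular values of $g$ and of the
moduli of its eigenvalues. Write $\|\cdot\|$ for Euclidean norms and their
operator norms, and $\rho$ for the spectral radius. For $1\leq i\leq m$,
\begin{equation}\label{wedge}
\sum_{k\leq i}\kappa_k(g)=\log\|{\wedge^ig}\|,\qquad
\sum_{k\leq i}j_k(g)=\log\rho(\wedge^ig).
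\end{equation}
Give $P:=\GL_m(\R)/\mathrm{O}_m(\R)$, with base point $o$, its standard invariant
metric, normalized so that $|g|:=d(o,go)=\|\kappa(g)\|$. Gelfand's formula and
$(\ref{wedge})$ give $\kappa(g^n)/n\to j(g)$, so that $\ell(g)=\|j(g)\|$.

\begin{proposition}[the linear case]\label{linear}
Every finite set $S\subset\GL_m(\R)$, acting on $P$, satisfies
$\lambda_\infty(S)=\ell(S)$.
\end{proposition}

The main step is the following.

\begin{lemma}[displacement from traces]\label{trace}
Let $\Sigma\subset\GL_m(\R)$ be a semigroup that contains $1$ and acts completely
reducibly on $\R^m$. There are a finite set $F\subset\Sigma$ and a constant $C$
such that
$$|g|\leq\max_{f\in F}\ell(gf)+C\qquad\text{for all }g\in\Sigma .$$
\end{lemma}

\begin{proof}
Let $\pi$ be the representation on $W:=\bigotimes_{i=1}^m\wedge^i\R^m$, which is
a quotient of a tensor power of $\R^m$. In finite dimension $\Sigma$ has the same
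invariant subspaces as the group it generates, so $W$ is completely reducible
under $\Sigma$ by Chevalley's theorem. Let $A$ be the algebra spanned by
$\pi(\Sigma)$.

The trace form of $A$ is non-degenerate. Indeed its kernel $N$ is an ideal, and
each $u\in N$ is nilpotent because $\tr(u^k)=0$ for all $k\geq1$. If $N\neq0$,
then $Nw\neq0$ for some $w$ in an irreducible summand of $W$. Then $Nw$ is that
whole summand, so $uw=w$ for some $u\in N$, contradicting nilpotency.

Choose a finite set $F\subset\Sigma$ such that $\pi(F)$ spans $A$. Then
$u\mapsto\max_{f\in F}|\tr(u\pi(f))|$ is a norm on $A$, so for some constant
$C_0$,
$$\max_{f\in F}\|u\pi(f)\|\leq C_0\max_{f\in F}|\tr(u\pi(f))|\qquad(u\in A).$$
Take $u=\pi(g)$, let $f$ attain the maximum on the right, and put $h:=gf$. We get
$\|\pi(h)\|\leq C_0\dim(W)\,\rho(\pi(h))$. Both $\|\cdot\|$ and $\rho$ are
multiplicative under tensor products, so the numbers
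$$e_i:=\log\|{\wedge^ih}\|-\log\rho(\wedge^ih)\qquad(1\leq i\leq m)$$
have sum at most $C_1:=\log(C_0\dim W)$. They are non-negative, and by
$(\ref{wedge})$ we have $\kappa_i(h)-j_i(h)=e_i-e_{i-1}$, where $e_0:=0$.
Therefore $\|\kappa(h)-j(h)\|\leq2C_1$, and
$$|g|\leq|h|+|f|\leq\ell(h)+2C_1+L(F,o).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Suppose first that $S$ acts completely reducibly. Apply Lemma \ref{trace} to
$\Sigma=\bigcup_{n\geq0}S^n$, and choose $k$ with
$F\subset\bigcup_{n\leq k}S^n$. Then $L(S^n,o)\leq(n+k)\lambda_\infty(S)+C$ for
all $n$, so $\ell(S)\leq\lambda_\infty(S)$.

In general, conjugate $S$ into block upper triangular form with $r$ irreducible
diagonal blocks. Taking the block diagonal part $g\mapsto\bar g$ respects
products and eigenvalues, so $\lambda_\infty(\bar S)=\lambda_\infty(S)$. Let
$c_t$ be the block scalar matrix with blocks $t,t^2,\dots,t^r$. Then
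$c_t^{-1}gc_t\to\bar g$ as $t\to0$. By $(\ref{ell})$, for each fixed $n$,
$$n\ell(S)\leq L(S^n,c_to)=\max_{g\in S^n}|c_t^{-1}gc_t|
\longrightarrow L(\bar S^n,o).$$
Hence $\ell(S)\leq\ell(\bar S)\leq\lambda_\infty(\bar S)=\lambda_\infty(S)$, by
the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bw} for symmetric spaces]
Fix $x\in X$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the corresponding
Cartan decomposition of the Lie algebra of $\Isom(X)$, with Cartan involution
$\theta$ and Killing form $B$. Identify $\mathfrak g$ with Euclidean $\R^m$ by
means of the scalar product $-B(\cdot,\theta\,\cdot)$. Every $g\in\Isom(X)$ can
be written $g=\exp(H)k$ with $H\in\mathfrak p$ and $kx=x$. Here $\ad H$ is
symmetric. Moreover $\Ad k$ is orthogonal, because $k$ commutes with the geodesic
symmetry at $x$. So
$$d(x,gx)^2=B(H,H)=\tr\big((\ad H)^2\big)=\|\kappa(\Ad g)\|^2 .$$
The quantities $\ell(S)$ and $\lambda_\infty(S)$ depend only on the function
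$g\mapsto d(x,gx)$. They therefore agree with those of $\Ad(S)$ acting on $P$,
and Proposition \ref{linear} applies.
\end{proof}

\section{Questions}

\noindent{\bf 1.} What is the least $K$ such that $L(S)\leq\lambda_2(S)+K\eta$
in all geodesic spaces satisfying $(\ref{four})$? Theorem \ref{bochi} gives
$K\leq5$, and the examples of \cite[\S8]{BF} show that $K>0$.

\medskip

\noindent{\bf 2.} Is there an analogue of Lemma \ref{CH} in higher rank? It might
lead to the purely geometric proof for symmetric spaces asked for in
\cite[Question 5]{BF}, which Section \ref{sym} does not provide.

\end{document}
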